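\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Bx}{\mathbf{x}}
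\newcommand{\By}{\mathbf{y}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\scv}{\mathrm{sc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\head}[1]{\vspace{4pt}\noindent\textbf{#1}}

\begin{document}

\title[Product systems over left-cancellative monoids]{Product systems over left-cancellative monoids: the C*-envelope through wandering states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L08, 47L55, 46L05}
\thanks{{\it Key words and phrases:} Product systems, C*-envelope, co-universality, left-cancellative monoids.}

\begin{abstract}
We identify the C*-envelope of the Fock tensor algebra for every product system over every left-cancellative monoid, and we characterize the representations that have it as a quotient.
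Neither a group embedding nor right cancellation is assumed.
The C*-envelope is generated by the states that keep the fibres orthogonal and are as large as possible on the diagonal.
The description by strong covariance fails, for some product system, over each monoid that is not right-cancellative.
For right LCM monoids whose torsion units act freely, we compute the C*-envelope of the semigroup algebra from a single directed set of right-cancellable elements.
In general the convex problem cannot be avoided, as semidefinite feasibility is encoded in the \v{S}ilov ideals of monoids with finite quadratic presentations.
\end{abstract}

\maketitle

\section{Introduction}

\head{Framework.}
A product system $X=\{X_p\}_{p\in P}$ acts on its Fock space by creation operators as soon as the monoid $P$ is left-cancellative.
These operators generate the Fock algebra $\T_\la(X)$ and, without adjoints, the Fock tensor algebra $\T_\la(X)^+$.
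The C*-envelope $\cenv(\T_\la(X)^+)$ is the smallest quotient of the former that retains the latter.
It plays the role of the Cuntz--Pimsner algebra of $X$, and one wants both a description of it and a co-universal property among the representations of $X$.
We provide these for all $P$ and all $X$.

\head{Submonoids of groups.}
For a single C*-correspondence the C*-envelope was computed by Muhly--Solel \cite{MS98} and Katsoulis--Kribs \cite{KK06}, and co-universality is due to Katsura \cite{Kat07}.
Successively wider classes of Fowler's product systems \cite{Fow02} were treated in \cite{CLSV11, DK20, DKKLL22}, and trivial fibres in \cite{KKLL22}.
Kakariadis \cite{Kak21} introduced the more general product systems used here.
When $P$ embeds in a group $G$, he showed that the reduced version $A\times_{X,\la}P$ of Sehnem's strong covariance algebra \cite{Seh19} is terminal for the equivariant injective covariant representations of $X$, and that it is the C*-envelope of the $G$-cosystem on $\T_\la(X)^+$.
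Sehnem \cite{Seh22} proved, for Fowler's product systems over submonoids of groups, that it is the plain C*-envelope.
See \cite{KP24} for later work in this setting.

\head{Beyond group embeddings.}
Li asked whether the C*-envelope of the operator algebra of a left-cancellative small category is its boundary quotient.
Brix--Bruce--Dor-On \cite{BBD23} record the question and confirm it for subcategories of groupoids and for cancellative right LCM monoids.
All of these results assume right cancellation, and for a good reason.
The boundary is reached by multiplying Fock vectors on the right.
If $pr=qr$ with $p\neq q$, then right multiplication by $X_r$ merges two orthogonal fibres, and part of the tensor algebra can disappear.

\head{Main results.}
Three questions arise for a left-cancellative monoid $P$.
\begin{enumerate}[leftmargin=30pt]
\item[(I)] What is $\cenv(\T_\la(X)^+)$, and which representations of $X$ have it as a quotient?
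\item[(II)] For which $P$ is it always given by strong covariance?
\item[(III)] For trivial fibres, can it be read off from the combinatorics of $P$?
\end{enumerate}

Call a state $\phi$ of $\T_\la(X)$ \emph{wandering} if it restricts to a state of $A=X_e$ and
\[
\phi(\la(\xi_p)^*\la(\eta_q))=0 \quad\text{whenever } p\neq q.
\]
Call it \emph{maximal} if its values on the elements $\la(w)^*\la(w)$, where $w$ runs over the monomials in $X$ and $X^*$, cannot be increased subject to these conditions and to the given restriction to $A$.
Our main result, Theorem \ref{T:main}, answers (I).
For any family $\{\phi_i\}$ of maximal wandering states whose restrictions give a faithful representation of $A$, we have
\[
\cenv(\T_\la(X)^+)\simeq\Big(\bigoplus_i\pi_{\phi_i}\Big)(\T_\la(X)).
\]
This C*-algebra is terminal for the representations of $X$ that have enough wandering states and satisfy certain scalar inequalities of the Fock representation.
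The theorem also describes the \v{S}ilov ideal in terms of norms on the Fock space alone.
For submonoids of groups it contains the co-universal property of \cite{Kak21}, with equivariance replaced by a weaker hypothesis.

Concerning (II), the strong covariance algebra is always a quotient of the C*-envelope.
Over every $P$ that is not right-cancellative there is an $X$ for which it is a proper quotient, and over no other $P$ (Theorem \ref{T:sc}).

Question (III) has a positive answer for the right LCM monoids whose units of finite order act freely on the left, and so for all those with a torsion-free group of units.
Let $\chi$ be any maximal directed set of right-cancellable elements, and let $R_r$ denote right multiplication by $r$ on $\ell^2(P)$.
Then the norm of $x\in\ca_\la(P)$ in the C*-envelope equals
\[
\big\|\,\text{wot-}\lim_{r\in\chi}R_r^*xR_r\,\big\|
\]
(Theorem \ref{T:lcm}).
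The situation is different without the LCM condition.
Given symmetric integer matrices $M_1,\dots,M_l$, we construct a finitely presented left-cancellative monoid whose \v{S}ilov ideal is zero exactly when some real linear combination of the $M_j$ is positive definite (Theorem \ref{T:sdp}).
Hence any general description of the C*-envelope has to solve a convex problem of the kind that appears in Theorem \ref{T:main}.

\head{Discussion of results.}
Sections 2 and 3 fix the notation.
In Section 4 we show that wandering states produce an invariant copy of the Fock space.
The key observation is Proposition \ref{P:defect}: the failure of a monomial $w$ to respect this copy is measured exactly by the increase of $w^*w$.
Maximal states do not see this increase, and Section 5 derives co-universality from that.
Section 6 treats semigroup algebras.
The right LCM case rests on a halving argument, which shows that a certain state gives no mass to the ideals that avoid $\chi$.

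\head{Notes and remarks.}
Our maximal states are modelled on the maximal measures of Choquet theory \cite{Phe01} and on the maximal dilations of \cite{DM05, DK15}.
What is particular to product systems is that scalar states suffice, and that only diagonal elements need to be maximized.
For equivariant representations, the ``if'' part of Proposition \ref{P:cover} is \cite[Proposition 3.1]{Seh22}; see also the intertwining isometry in \cite[Section 5]{Kak21} and Exel's Bessel inequality \cite{Exe97}.
The modules $X_F$ in Subsection \ref{Ss:sc} adapt constructions of Sims--Yeend \cite{SY10} and Sehnem \cite{Seh19}.
Helton--Klep--McCullough \cite{HKM13} use semidefinite programming to compute \v{S}ilov ideals in matrix algebras, whereas Theorem \ref{T:sdp} is a reduction in the opposite direction.

\section{Operator algebras and monoids}

\subsection{Operator algebras}

Let $\fA$ be a closed subalgebra that generates a C*-algebra $C$.
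By Hamana's theorem \cite{Ham79} there is a largest ideal $\I_s$ of $C$ whose quotient map is completely isometric on $\fA$.
It is the \emph{\v{S}ilov ideal}, and $\cenv(\fA)=C/\I_s$; see \cite[Section 4.3]{BL04}, which includes the non-unital case.

If $\theta\colon\fA\to\B(H)$ is a completely contractive homomorphism, then there are a $*$-representation $\rho$ of $C$ and an isometry $W$ such that
\begin{equation}\label{eq:dil}
\theta(a)=W^*\rho(a)W \quad\text{for all } a\in\fA.
\end{equation}
This follows by adjoining a new unit \cite{Mey01} and applying the theorems of Arveson \cite{Arv69} and Stinespring.
Representations are allowed to be degenerate.
The GNS triple of a state $\phi$ is denoted by $(\pi_\phi,H_\phi,\Omega_\phi)$, and $y_+$ is the positive part of a selfadjoint element $y$.
We need the following form of the Hahn--Banach theorem.

\begin{proposition}\label{P:HB}
Let $C$ be a C*-algebra and let $\Gamma\subseteq C_{\mathrm{sa}}\times\bR$ be a convex cone containing $(0,0)$.
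Suppose that $c\leq\|y_+\|$ for all $(y,c)\in\Gamma$.
Then there is a positive functional $\psi$ on $C$ with $\|\psi\|\leq1$ and $\psi(y)\geq c$ for all $(y,c)\in\Gamma$.
\end{proposition}

\begin{proof}
The function $y\mapsto\|y_+\|$ is sublinear, being the supremum of the positive contractive functionals.
Put
\[
\nu(x):=\inf\{\|(x+y)_+\|-c \mid (y,c)\in\Gamma\}.
\]
Then $-\|x\|\leq\nu(x)\leq\|x_+\|$, and $\nu$ is sublinear on $C_{\mathrm{sa}}$.
Choose a real linear $\psi\leq\nu$.
For $x\geq0$ we have $\psi(-x)\leq0$ and $\psi(x)\leq\|x\|$, so $\psi$ extends to a positive contractive functional.
Finally $\psi(-y)\leq\nu(-y)\leq-c$ for $(y,c)\in\Gamma$.
\end{proof}

\subsection{Monoids}

Let $P$ be a left-cancellative monoid with identity $e$.
The left translations and their inverses generate an inverse monoid $I_\ell(P)$ of partial bijections of $P$.
The domain of $g\in I_\ell(P)$ is a right ideal, and $g(rs)=g(r)s$ for $r\in\dom g$ and $s\in P$.
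These domains and the empty set form the family $\J$ of \emph{constructible} ideals \cite{Li12}.
It is closed under finite intersections, and under images and preimages by elements of $I_\ell(P)$.
The monoid is \emph{right LCM} if the intersection of two principal right ideals is principal or empty.
In that case every non-empty $\Bx\in\J$ is principal.

Each $g\in I_\ell(P)$ gives a partial isometry $V_g$ on $\ell^2(P)$, which sends $\de_r$ to $\de_{g(r)}$ if $r\in\dom g$ and to $0$ otherwise.
The projection onto $\ell^2(\Bx)$ is denoted by $E_{[\Bx]}$.
We write $\A(P)$ and $\ca_\la(P)$ for the closed algebra and the C*-algebra generated by the isometries $V_p$, $p\in P$.

\section{Product systems and their monomials}

\subsection{Product systems}

We use the definitions of \cite[Section 3]{Kak21}, which include those of Fowler.

\begin{definition}
A \emph{product system} over a left-cancellative monoid $P$ is a family $X=\{X_p\}_{p\in P}$ of closed subspaces of some $\B(H)$ for which $A:=X_e$ is a C*-algebra and
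\[
X_pX_q\subseteq X_{pq},\qquad X_p^*X_{pq}\subseteq X_q \qquad\text{for all } p,q\in P.
\]
A \emph{representation} $t$ of $X$ is a family of linear maps $t_p\colon X_p\to\B(K)$ for which $t_e$ is a $*$-homomorphism and
\[
t_p(\xi_p)t_q(\xi_q)=t_{pq}(\xi_p\xi_q),\qquad t_p(\xi_p)^*t_{pq}(\xi_{pq})=t_q(\xi_p^*\xi_{pq}).
\]
\end{definition}

We assume that $A\neq(0)$.
By $\xi\in X$ we mean an element of a specified fibre, and we usually drop the index of $t_p$.
We write $\ca(t)$ for the C*-algebra generated by $t$, and $t_*\colon\T(X)\to\ca(t)$ for the induced map on the universal C*-algebra of all representations.
A $*$-homomorphism is \emph{canonical} if it fixes $X$.

The \emph{Fock representation} $\la$ acts on the Hilbert $A$-module $\F X=\bigoplus_{r\in P}X_r$.
For $\xi\in X_p$ and $\zeta\in X_r$ it is given by
\[
\la(\xi)\zeta=\xi\zeta\in X_{pr},\qquad
\la(\xi)^*\zeta=\begin{cases}\xi^*\zeta\in X_s&\text{if } r=ps,\\ 0&\text{if } r\notin pP.\end{cases}
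\]
Put $\T_\la(X):=\ca(\la)$, and let $\T_\la(X)^+$ be the closed span of the $\la(X_p)$.
From now on $\I_s$ is the \v{S}ilov ideal of $\T_\la(X)^+$ in $\T_\la(X)$.
The trivial system $X_p=\bC$ gives $\A(P)\subseteq\ca_\la(P)$.

\begin{remark}
This setting covers every left-cancellative small category $\fC$.
Let $P$ be the monoid generated by the arrows, subject to the compositions in $\fC$ and with all identity arrows set equal to $e$.
Each element of $P$ is represented by a unique word of non-identity arrows in which no two neighbours are composable \cite{Hig71}.
Invertible arrows become units.
A non-invertible arrow $c$ sends a word $c_1\cdots c_n$ to $c\,c_1\cdots c_n$ or to $(cc_1)c_2\cdots c_n$.
In the second case left cancellation shows that $cc_1$ is neither $c$ nor an identity.
So $P$ is left-cancellative.

Let $L_c$ be the left regular partial isometries on $\ell^2(\fC)$.
Let $X_e$ be the closed span of the $L_v$ over the objects $v$, put $X_c=\bC L_c$ for non-identity arrows, and put $X_p=(0)$ for longer words.
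The above description of left multiplication shows that $X$ is a product system.
Its Fock representation, induced from the diagonal representation of $X_e$ on the set of objects, is $L$.
\end{remark}

\subsection{Monomials}

A \emph{monomial} is a non-empty formal product $w$ of symbols $\xi$ and $\xi^*$ with $\xi\in X$.
A \emph{polynomial} is a formal linear combination of monomials.
A representation $t$ can be evaluated at any polynomial, and the values are dense in $\ca(t)$.
Replacing $\xi\in X_p$ by the translation $p$ and $\xi^*$ by $p^{-1}$ turns $w$ into an element $\wh w\in I_\ell(P)$.
We put $\dom w:=\dom\wh w$, so that $\dom w^*$ is the range of $\wh w$.

\begin{proposition}\label{P:mono}
Let $t$ be a representation of a product system $X$, let $w$ be a monomial and let $\zeta\in X_r$.
If $r\notin\dom w$, then $\la(w)\zeta=0$.
If $r\in\dom w$, then the operator product $w\zeta$ lies in $X_{\wh w(r)}$, and
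\[
\la(w)\zeta=w\zeta,\qquad t(w)t(\zeta)=t(w\zeta).
\]
\end{proposition}

\begin{proof}
For a single symbol these are the definitions.
The general case follows by applying the symbols one at a time, from right to left.
\end{proof}

\section{Wandering representations of product systems}

Throughout Sections 4 and 5, $X$ is a product system over a left-cancellative monoid $P$.

\subsection{Wandering states}

The following notion replaces equivariance and injectivity.

\begin{definition}
Let $t$ be a representation of $X$ and let $\tau$ be a state of $A$.
A state $\phi$ of $\ca(t)$ is \emph{wandering over $\tau$} if
\begin{equation}\label{eq:wand}
\phi(t(\xi)^*t(\eta))=\begin{cases}\tau(\xi^*\eta)&\text{if } p=q,\\0&\text{if } p\neq q,\end{cases}
\qquad\text{for all } \xi\in X_p,\ \eta\in X_q.
\end{equation}
A family of states $\phi_i$, wandering over $\tau_i$, is \emph{separating} if $\bigoplus_i\pi_{\tau_i}$ is faithful on $A$.
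We call $t$ \emph{wandering} if $\ca(t)$ has such a family.
\end{definition}

For a $*$-representation $\si$ of $A$ on $H_\si$ put $\F_\si:=\F X\otimes_\si H_\si$.
If $\si$ is faithful, then so is $x\mapsto x\otimes I$ \cite[Chapter 4]{Lan95}, and we regard $\T_\la(X)$ as a subalgebra of $\B(\F_\si)$.

\begin{definition}
A \emph{Fock embedding} for a representation $t$ on $K$ is an isometry $W\colon\F_\si\to K$, for some faithful $\si$, such that $t(\xi)W=W\la(\xi)$ for all $\xi\in X$.
\end{definition}

A Fock embedding satisfies
\begin{equation}\label{eq:comp}
W^*t(\xi)W=\la(\xi),\qquad W^*t(\xi)^*t(\eta)W=\la(\xi)^*\la(\eta)\qquad\text{for all }\xi,\eta\in X.
\end{equation}
If $\phi$ is wandering over $\tau$, then (\ref{eq:wand}) says that
\[
W_\phi\colon\F_{\pi_\tau}\longrightarrow H_\phi;\quad \xi\otimes\Omega_\tau\mapsto\pi_\phi(t(\xi))\Omega_\phi
\]
is an isometry, and it intertwines $\la\otimes I$ with $\pi_\phi t$.
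Hence a separating family $\{\phi_i\}$ gives the Fock embedding $\bigoplus_iW_{\phi_i}$ for $\bigoplus_i\pi_{\phi_i}t$.

We view $\Omega_\tau$ as a vector in $X_e\otimes_{\pi_\tau}H_\tau\subseteq\F_{\pi_\tau}$.
Then $(\la(\xi)\otimes I)\Omega_\tau=\xi\otimes\Omega_\tau$.
Thus $\Omega_\tau$ defines a state $\omega_\tau$ of $\T_\la(X)$ that is wandering over $\tau$.

\begin{proposition}\label{P:cover}
A $*$-representation $\pi$ of $\T_\la(X)$ is completely isometric on $\T_\la(X)^+$ if and only if $t:=\pi\la$ is wandering.
\end{proposition}

\begin{proof}
If $t$ is wandering, then $\rho t$ has a Fock embedding $W$ for some $*$-representation $\rho$ of $\ca(t)$.
By (\ref{eq:comp}) the complete contraction $W^*\rho(\cdot)W$ is a left inverse of $\pi$ on $\T_\la(X)^+$.

Conversely, suppose that $\pi$ is completely isometric on $\T_\la(X)^+$.
Fix a state $\tau$ of $A$, and write $\la_\tau=\la\otimes I$ on $\F_{\pi_\tau}$.
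Applying (\ref{eq:dil}) to $\pi(a)\mapsto a\otimes I$ gives $\rho$ and $W$ with $W^*\rho(t(\xi))W=\la_\tau(\xi)$ for all $\xi\in X$.
Since $\xi^*\xi\in X_e$, the operator $D=\rho(t(\xi))W-W\la_\tau(\xi)$ satisfies
\[
D^*D=W^*\rho(t(\xi^*\xi))W-\la_\tau(\xi^*\xi)=0.
\]
So $W$ intertwines $\la_\tau$ with $\rho t$, and the vector $W\Omega_\tau$ defines a wandering state of $\ca(t)$ over $\tau$.
As $\tau$ varies we obtain a separating family.
\end{proof}

\subsection{The defect of a monomial}

The range of a Fock embedding $W$ for $t$ is invariant, but it need not be reducing.
We define the \emph{defect} of a polynomial $b$ by
\[
D_b:=t(b)W-W\la(b).
\]

\begin{proposition}\label{P:defect}
Let $W\colon\F_\si\to K$ be a Fock embedding for $t$ and let $w$ be a monomial.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\zeta\in X_r$ and $h\in H_\si$.
If $r\in\dom w$, or if both $t(w)t(\zeta)$ and $\la(w)\la(\zeta)$ vanish, then $D_w(\zeta\otimes h)=0$.
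\item We have $W^*t(w^*w)W=\la(w^*w)+D_w^*D_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have
\[
D_w\la(\zeta)=t(w)t(\zeta)W-W\la(w)\la(\zeta).
\]
This is zero in the second case.
In the first case it equals $t(w\zeta)W-W\la(w\zeta)=0$ by Proposition \ref{P:mono}.
Now apply it to $a\otimes h$ and let $a$ run through an approximate unit of $A$.

(b) By Proposition \ref{P:mono} the range of $\la(w)$ lies in the sum of the fibres indexed by $\dom w^*$.
Hence (a) gives $D_{w^*}\la(w)=0$, and so $W^*t(w)^*W\la(w)=\la(w^*w)$.
Substituting this identity and its adjoint in the expansion of $D_w^*D_w$ gives the claim.
\end{proof}

\begin{proposition}\label{P:transfer}
Let $W\colon\F_\si\to K$ be a Fock embedding for $t$.
Let $\phi$ be a state of $\T_\la(X)$, and let $\wt\phi$ be a state of $\B(\F_\si)$ that extends it.
If $\wt\phi(D_w^*D_w)=0$ for every monomial $w$, then
\[
\|\pi_\phi(\la(b))\|\leq\|W^*t(b)W\|\quad\text{for every polynomial } b.
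\]
\end{proposition}

\begin{proof}
The set $\N:=\{T\in\B(\F_\si,K)\mid\wt\phi(T^*T)=0\}$ is a left $\B(K)$-module, and it contains every $D_b$.
By the Cauchy--Schwarz inequality, $\wt\phi(S^*T)=0$ for all $T\in\N$ and $S\in\B(\F_\si,K)$.
For polynomials $b,c,c'$ we have
\[
t(b)W\la(c)-W\la(bc)=D_{bc}-t(b)D_c\in\N.
\]
Taking $S=W\la(c')$ we obtain
\[
\phi\big(\la(c')^*\la(b)\la(c)\big)=\wt\phi\big(\la(c')^*\,W^*t(b)W\,\la(c)\big).
\]
The modulus of the right hand side is at most
\[
\|W^*t(b)W\|\cdot\|\pi_\phi(\la(c))\Omega_\phi\|\cdot\|\pi_\phi(\la(c'))\Omega_\phi\|.
\]
The vectors $\pi_\phi(\la(c))\Omega_\phi$ are dense in $H_\phi$, and the inequality follows.
\end{proof}

\subsection{Maximal states}

Let $\St_\tau$ be the set of states of $\T_\la(X)$ that are wandering over $\tau$.
A positive contractive functional that satisfies (\ref{eq:wand}) restricts to $\tau$, and so it is a state.
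Hence $\St_\tau$ is weak*-compact and convex, and it contains $\omega_\tau$.

\begin{definition}
For $\phi,\psi\in\St_\tau$ we write $\phi\preceq\psi$ if $\phi(\la(w^*w))\leq\psi(\la(w^*w))$ for every monomial $w$.
We call $\phi$ \emph{maximal} if $\phi\preceq\psi$ implies $\psi\preceq\phi$.
\end{definition}

The sets $\{\psi\mid\phi\preceq\psi\}$ are closed, so every chain has an upper bound.
By Zorn's lemma each $\St_\tau$ contains a maximal state.
In particular, separating families of maximal wandering states exist.

We do not require representations of $X$ to factor through $\T_\la(X)$.
The following inequalities are enough.

\begin{definition}
Let $\E$ be the real span of the polynomials $\xi^*\eta+\eta^*\xi$ with $\xi,\eta\in X$.
Let $\C$ be the convex cone generated by $\E$ and the monomials $w^*w$.
A representation $t$ is \emph{Fock-bounded} if
\[
\|t(d)_+\|\leq\|\la(d)_+\|\quad\text{for all } d\in\C.
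\]
\end{definition}

Clearly $\pi\la$ is Fock-bounded for every $*$-representation $\pi$ of $\T_\la(X)$.
The property passes to direct sums, and to compositions with $*$-representations.
Note also that the complex span of $\la(\E)$ contains every $\la(\xi)^*\la(\eta)$.

\begin{proposition}\label{P:max}
Let $\phi$ be a maximal wandering state of $\T_\la(X)$.
Let $t$ be a Fock-bounded representation with a Fock embedding $W$.
Then $\|\pi_\phi(\la(b))\|\leq\|W^*t(b)W\|$ for every polynomial $b$.
\end{proposition}

\begin{proof}
Say $\phi\in\St_\tau$, and extend it to a state $\wt\phi$ of $\B(\F_\si)$.
For $d\in\C$ we have
\[
\wt\phi(W^*t(d)W)\leq\|t(d)_+\|\leq\|\la(d)_+\|.
\]
Apply Proposition \ref{P:HB} to the cone of pairs $(\la(d),\wt\phi(W^*t(d)W))$.
It gives a positive contractive functional $\psi$ on $\T_\la(X)$ with
\[
\psi(\la(d))\geq\wt\phi(W^*t(d)W)\quad\text{for all } d\in\C.
\]
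For $d\in\E$ the right hand side equals $\phi(\la(d))$ by (\ref{eq:comp}).
Since $\E=-\E$, the functionals $\psi$ and $\phi$ agree on $\la(\E)$, and therefore $\psi\in\St_\tau$.
For $d=w^*w$, Proposition \ref{P:defect} gives
\[
\psi(\la(w^*w))\geq\phi(\la(w^*w))+\wt\phi(D_w^*D_w).
\]
Thus $\phi\preceq\psi$, and maximality forces $\wt\phi(D_w^*D_w)=0$ for all $w$.
Proposition \ref{P:transfer} now applies.
\end{proof}

\section{Co-universality}

\subsection{Co-universality through maximal states}

As in \cite{Kak21}, a member $t_0$ of a class of representations is a \emph{boundary representation} for that class if every member $t$ admits a canonical $*$-epimorphism $\ca(t)\to\ca(t_0)$.

\begin{theorem}\label{T:main}
Let $X$ be a product system over a left-cancellative monoid $P$.
Let $\{\phi_i\}$ be any separating family of maximal wandering states of $\T_\la(X)$, and put $\pi:=\bigoplus_i\pi_{\phi_i}$ and $W:=\bigoplus_iW_{\phi_i}$.
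\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\ker\pi=\I_s$, and so $\cenv(\T_\la(X)^+)\simeq\pi(\T_\la(X))$.
Moreover
\[
\|x+\I_s\|=\|W^*\pi(x)W\|\quad\text{for all } x\in\T_\la(X).
\]
\item The representation $\pi\la$ is a boundary representation for the wandering Fock-bounded representations of $X$.
An arbitrary representation $t$ admits a canonical $*$-epimorphism
\[
\ca(t)\longrightarrow\cenv(\T_\la(X)^+)
\]
if and only if $\ca(t)$ has a separating family $\{\psi_j\}$ of wandering states for which every $\pi_{\psi_j}t$ is Fock-bounded.
\item An element $x\in\T_\la(X)$ belongs to $\I_s$ if and only if
\[
\Big\|\Big(h-\sum_{j=1}^n\la(\xi_j)^*x^*x\la(\xi_j)\Big)_+\Big\|=\|h_+\|
\]
for all $h\in\la(\E)$ and all finite families $\xi_1,\dots,\xi_n\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t'$ be Fock-bounded with a Fock embedding $W'$.
By Proposition \ref{P:max},
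\begin{equation}\label{eq:key}
\|\pi(\la(b))\|\leq\|W'^*t'(b)W'\|\quad\text{for every polynomial } b.
\end{equation}
If $t'=\rho\la$ for a $*$-representation $\rho$ of $\T_\la(X)$, then by continuity
\begin{equation}\label{eq:key2}
\|\pi(x)\|\leq\|W'^*\rho(x)W'\|\quad\text{for all } x\in\T_\la(X).
\end{equation}

(a) The representation $\pi\la$ is wandering, so $\ker\pi\subseteq\I_s$ by Proposition \ref{P:cover}.
The same proposition shows that $\T_\la(X)/\I_s$ has a separating family of wandering states.
The sum $\rho$ of their GNS representations vanishes on $\I_s$, and $\rho\la$ has a Fock embedding.
Hence (\ref{eq:key2}) gives $\I_s\subseteq\ker\pi$.
The norm formula follows from (\ref{eq:key2}) with $\rho=\pi$ and $W'=W$.

(b) Given a family $\{\psi_j\}$ as in the statement, the representation $t':=\bigoplus_j\pi_{\psi_j}t$ is Fock-bounded and has a Fock embedding.
Then (\ref{eq:key}) yields $\|\pi(\la(b))\|\leq\|t(b)\|$ for all $b$, which gives the epimorphism.
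This applies to every wandering Fock-bounded $t$, and $\pi\la$ belongs to that class.
Conversely, given the epimorphism, let $\psi_i$ be the pullback of $\phi_i$ to $\ca(t)$.
These states form a separating wandering family, and $\pi_{\psi_i}t=\pi_{\phi_i}\la$ is Fock-bounded.

(c) Write $y$ for a sum $\sum_j\la(\xi_j)^*x^*x\la(\xi_j)$.
As $y\geq0$, we always have $\|(h-y)_+\|\leq\|h_+\|$.
If $x\in\I_s$, then $\pi(y)=0$ and (\ref{eq:comp}) gives
\[
h=W^*\pi(h-y)W\leq\|(h-y)_+\|\cdot I.
\]
So equality holds.

Conversely, assume that equality holds for all $h$ and $y$, and fix a state $\tau$ of $A$.
Proposition \ref{P:HB} applies to the cone of pairs $(h-y,\omega_\tau(h))$.
It gives a positive contractive $\psi$ with $\psi(h-y)\geq\omega_\tau(h)$ for all $h$ and $y$.
Taking $y=0$ and $\pm h$ shows that $\psi\in\St_\tau$.
Taking $h=0$ shows that $\psi(y)=0$ for all $y$, that is, $\pi_\psi(x)W_\psi=0$.
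Now take the direct sum over all $\tau$ and apply (\ref{eq:key2}) to get $\pi(x)=0$.
\end{proof}

For semigroup algebras one state suffices.
In the countable case it is obtained by maximizing a single linear functional.

\begin{corollary}
Let $P$ be a countable left-cancellative monoid, and fix summable weights $c_{\Bx}>0$ for $\Bx\in\J$.
Let $\phi$ be a state of $\ca_\la(P)$ that maximizes
\[
\sum_{\Bx\in\J}c_{\Bx}\,\phi(E_{[\Bx]})\quad\text{subject to}\quad\phi(V_p^*V_q)=0\text{ for all } p\neq q.
\]
Then $\cenv(\A(P))\simeq\pi_\phi(\ca_\la(P))$, and $\|x+\I_s\|$ is the operator norm of the matrix $[\phi(V_p^*xV_q)]_{p,q\in P}$.
\end{corollary}

\begin{proof}
Here $A=\bC$, and each $\la(w^*w)$ is a non-negative multiple of $E_{[\dom w]}$.
A maximizer exists by compactness, and it is maximal because the weights are strictly positive.
The matrix is that of $W_\phi^*\pi_\phi(x)W_\phi$.
\end{proof}

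\begin{remark}\label{R:group}
Suppose that $P$ is a submonoid of a group $G$.
An equivariant representation $t$ has a conditional expectation $E_t$ onto its fixed point algebra, and $E_t$ kills $t(X_p)^*t(X_q)$ for $p\neq q$.
If $t$ is also injective, then each state $\tau$ of $A$ extends to a state $\wt\tau$ of $\ca(t)$, and $\wt\tau E_t$ is wandering over $\tau$.
The equivariant injective covariant representations of \cite{Kak21} descend to equivariant injective representations of $\T_\la(X)$ \cite[Subsection 5.2]{Kak21}.
So they are covered by Theorem \ref{T:main}(b).

If $\phi$ is maximal, then so is $\phi E_\la$.
The GNS space of $\phi E_\la$ is an orthogonal sum $\bigoplus_{g\in G}H_g$ of spectral subspaces.
Let $u_g$ be the generators of $\ca_{\max}(G)$.
The unitary $\bigoplus_gI_{H_g}\otimes u_g$ conjugates $\pi_{\phi E_\la}(\la(\xi_p))\otimes I$ to $\pi_{\phi E_\la}(\la(\xi_p))\otimes u_p$.
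By Theorem \ref{T:main}(a) the C*-envelope therefore carries the coaction of $G$, as first shown in \cite{Seh22}.
It is then the C*-envelope of the cosystem, which is $A\times_{X,\la}P$ by \cite[Section 5]{Kak21}.
\end{remark}

\subsection{Comparison with strong covariance}\label{Ss:sc}

Let $F$ be a finite set of monomials.
Call $\zeta\in X_r$ \emph{$F$-decided} if, for each $w\in F$, either $r\in\dom w$ or $\la(w)\la(\zeta)=0$.
Let $X_F\subseteq\F X$ be the closed span of the $F$-decided elements.
These submodules decrease as $F$ grows, so
\[
\|x\|_{\scv}:=\inf_F\|x|_{X_F}\|
\]
is a seminorm on $\T_\la(X)$ that is dominated by the norm.
Its kernel $\I_{\scv}$ is a closed left ideal.
For a monomial $v$, Proposition \ref{P:mono} gives $\la(v)X_{Fv}\subseteq X_F$, where $Fv=\{wv\mid w\in F\}$.
Hence $\I_{\scv}$ is two-sided.
We call $\T_\la(X)/\I_{\scv}$ the \emph{reduced strong covariance algebra}.
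By the next theorem and Remark \ref{R:group}, it is $A\times_{X,\la}P$ when $P$ embeds in a group.

We say that $t$ \emph{preserves null monomials} if $t(w)=0$ for every monomial $w$ with $\la(w)=0$.
This is a special case of the Fock inequalities, obtained from $d=w^*w$.

\begin{theorem}\label{T:sc}
Let $P$ be a left-cancellative monoid.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $X$ be a product system over $P$.
Every wandering representation $t$ that preserves null monomials admits a canonical $*$-epimorphism $\ca(t)\to\T_\la(X)/\I_{\scv}$.
In particular $\I_s\subseteq\I_{\scv}$, with equality if and only if the representation of $X$ in $\T_\la(X)/\I_{\scv}$ is wandering.
\item We have $\I_s=\I_{\scv}$ for all product systems over $P$ if and only if $P$ is right-cancellative.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) After passing to a quotient we may assume that $t$ has a Fock embedding.
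Let $b$ be a polynomial whose monomials lie in $F$.
By Proposition \ref{P:defect}(a) we have $D_b(\zeta\otimes h)=0$ for all $\zeta\in X_F$ and $h\in H_\si$.
Since $\si$ is faithful, this gives $\|\la(b)\zeta\|\leq\|t(b)\|\,\|\zeta\|$.
Thus $\|\la(b)\|_{\scv}\leq\|t(b)\|$, and by continuity $\la_*(\ker t_*)\subseteq\I_{\scv}$.
This gives the epimorphism.
The remaining claims follow from Proposition \ref{P:cover}.

(b) Suppose that $P$ is not right-cancellative, say $pr=qr$ with $p\neq q$.
The spaces $X_u:=V_u\,c_0(P)\subseteq\B(\ell^2(P))$ form a product system, and $X_u$ is the closed span of the matrix units $\eps_{us,s}$, $s\in P$.
Put
\[
a:=\la_p(\eps_{pr,r})-\la_q(\eps_{qr,r})\in\T_\la(X)^+.
\]
The two terms send $\eps_{r,r}\in X_e$ to non-zero elements of different fibres.
So $a\neq0$, and hence $a\notin\I_s$.

Let $w=\eps_{r,e}^*$ with $\eps_{r,e}\in X_r$, and let $\zeta\in X_u$ be $\{w\}$-decided.
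We claim that $a\zeta=0$.
If $u\in\dom w=rP$, this holds because $pu=qu$ and $\eps_{pr,r}=\eps_{qr,r}$.
Otherwise $\la(w)\la(\zeta)=0$.
If $a\zeta$ were non-zero, then $\eps_{r,r}\zeta\neq0$, so that $r=us$ and $\zeta\de_s=c\de_r$ for some $s\in P$ and $c\neq0$.
Applying $\la(w)\la(\zeta)$ to $\eps_{s,e}\in X_s$ would then give $c\,\eps_{e,e}\neq0$, a contradiction.
Therefore $a\in\I_{\scv}$.

Now suppose that $P$ is right-cancellative, and let $X$ be arbitrary.
Fix a positive $a\in A$ of norm one.
Choose continuous $f_1,f_2\colon[0,1]\to[0,1]$ that vanish at $0$ and satisfy $f_1(1)=1$ and $f_2f_1=f_1$.
If $\zeta\in X_r$ is not $\{w\}$-decided, then $\la(w)(\zeta\eta)\neq0$ for some $\eta\in X$.
In that case $\zeta\eta$ is non-zero and its degree lies in $\dom w$.
Being decided is preserved by right multiplication.
So, starting from $f_1(a)\in X_e$, finitely many steps produce an $F$-decided $\zeta_F\in X$ with $\|\zeta_F\|=1$ and $f_2(a)\zeta_F=\zeta_F$.

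Choose a state $\tau_F$ of $A$ with $\tau_F(\zeta_F^*\zeta_F)=1$, and put $\phi_F(x):=\tau_F(\sca{\zeta_F,x\zeta_F})$.
Right cancellation shows that $\phi_F$ kills $\la(X_p)^*\la(X_q)$ for $p\neq q$.
Also $\phi_F(\la(f_2(a)))=1$ and $|\phi_F(x)|\leq\|x|_{X_F}\|$.
A weak* cluster point of the net $(\phi_F)$ therefore vanishes on $\I_{\scv}$, and it is wandering over a state $\tau$ with $\pi_\tau(a)\neq0$.
As $a$ varies we get a separating family, and (a) applies.
\end{proof}

In particular, over a submonoid of a group, every equivariant injective representation that preserves null monomials has $A\times_{X,\la}P$ as a quotient.
For injective left actions, a result of this type appears in \cite[Section 6]{Seh22}.
Without right cancellation, null monomials cannot replace the Fock inequalities in Theorem \ref{T:main}(b).

\begin{example}
Let $P=\sca{a,b\mid aa=ba,\ ab=bb}$.
A non-identity element is determined by its length and its last letter, and $P$ is left-cancellative.
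The operator $I-V_a^*V_b$ is the projection onto $\bC\de_e$.
So $\ca_\la(P)$ contains the compact operators, and so does each of its non-zero ideals.
Since $V_a-V_b\in\A(P)$ has rank one, we get $\I_s=(0)$.

Let $S$ be the unilateral shift, and put $t_a=S$ and $t_b=S(2SS^*-I)$.
This defines a representation, and the average of the vector states at the first two basis vectors is wandering.
It preserves null monomials, as every element of $I_\ell(P)$ is defined on all sufficiently long words.
However $t_a^*t_b$ is unitary and $V_a^*V_b$ is not.
So there is no canonical map from $\ca(t)$ onto $\cenv(\A(P))$.
\end{example}

\section{Applications to semigroup algebras}

\subsection{Right LCM monoids}

An element $r\in P$ is \emph{right-cancellable} if $pr=qr$ implies $p=q$.
In that case $R_r\de_p:=\de_{pr}$ defines an isometry of $\ell^2(P)$.
We preorder $P$ by declaring that $r\leq s$ if $s\in rP$.
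By Zorn's lemma, the set of right-cancellable elements has maximal directed subsets, and these are non-empty.

\begin{theorem}\label{T:lcm}
Let $P$ be a right LCM monoid such that, for $k,c\in P$ and $n\geq1$,
\begin{equation}\label{eq:tf}
k^n=e\ \text{ and }\ kc=c\quad\text{imply}\quad k=e.
\end{equation}
Let $\chi$ be a maximal directed set of right-cancellable elements.
Then
\[
\Phi(x):=\textup{wot-}\lim_{r\in\chi}R_r^*xR_r
\]
exists for every $x\in\ca_\la(P)$, and $\|x+\I_s\|=\|\Phi(x)\|$.
Moreover $\cenv(\A(P))\simeq\pi_\phi(\ca_\la(P))$ for the state $\phi(x):=\lim_{r\in\chi}\sca{x\de_r,\de_r}$.
\end{theorem}

\begin{proof}
For $g\in I_\ell(P)$, the $(p,q)$ entry of $R_r^*V_gR_r$ is $1$ if $g(qr)=pr$, and $0$ otherwise.
It increases with $r$, so $\Phi(V_g)$ exists.
By linearity and continuity $\Phi(x)$ exists for all $x$.
In particular $\phi(V_g)=1$ if $g$ fixes an element of $\chi$, and $\phi(V_g)=0$ otherwise.
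Hence $\phi$ is wandering, and $\Phi(x)=W_\phi^*\pi_\phi(x)W_\phi$.
Proposition \ref{P:cover} gives $\ker\pi_\phi\subseteq\I_s$, and (\ref{eq:key2}) gives
\[
\|x+\I_s\|\leq\|\Phi(x)\|\leq\|\pi_\phi(x)\|.
\]
It remains to prove that $\I_s\subseteq\ker\pi_\phi$.

Let $\pi$ and $W\colon\ell^2(P)\to K$ come from a single maximal wandering state, so that $\ker\pi=\I_s$.
Put $D_g:=\pi(V_g)W-WV_g$.
Extend $\phi$ to a state $\wt\phi$ of $\B(\ell^2(P))$, and set
\[
\psi(x):=\wt\phi(W^*\pi(x)W),\qquad\mu(\Bx):=\psi(E_{[\Bx]})\quad\text{for }\Bx\in\J.
\]
The state $\psi$ is wandering by (\ref{eq:comp}), and Proposition \ref{P:defect} gives
\begin{equation}\label{eq:mu}
\mu(\dom g)=\phi(E_{[\dom g]})+\wt\phi(D_g^*D_g).
\end{equation}
If $\dom g$ meets $\chi$, then $\phi(E_{[\dom g]})=1$.
In that case (\ref{eq:mu}) gives
\begin{equation}\label{eq:meets}
\mu(\dom g)=1,\qquad\wt\phi(D_g^*D_g)=0,\qquad\psi(V_g)=\phi(V_g),
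\end{equation}
where the last identity holds because $\psi(V_g)-\phi(V_g)=\wt\phi(W^*D_g)$.
We will show that
\[
m:=\sup\{\mu(\Bx)\mid\Bx\in\J,\ \Bx\cap\chi=\emptyset\}
\]
is zero.
Then (\ref{eq:mu}) and (\ref{eq:meets}) give $\wt\phi(D_g^*D_g)=0$ for all $g$, and Proposition \ref{P:transfer} finishes the proof.

Let $\Bx\in\J$ be disjoint from $\chi$, with $\mu(\Bx)>0$.
It suffices to show that $\mu(\Bx)\leq m/2$.
For $r\in\chi$ we have $\mu(rP)=1$, and so $\mu(\Bx\cap rP)=\mu(\Bx)>0$.
Thus $\Bx\cap rP=v_rP$ for some $v_r\notin\chi$.
The set $\chi\cup\{v_r\mid r\in\chi\}$ is directed.
By maximality of $\chi$, some $v=v_r$ is not right-cancellable.
Say $pv=qv$ with $p\neq q$, and put $g:=p^{-1}q\in I_\ell(P)$.
Then
\[
g\text{ fixes } vP\text{ pointwise},\qquad\mu(vP)=\mu(\Bx),\qquad\psi(V_g)=0.
\]

\noindent
Case 1. There are $r_1,r_2\in\chi$ for which $g^{-1}(r_1P)$ and $g(r_2P)$ are both disjoint from $\chi$.
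Let $F_1$ and $F_2$ be the projections of these two ideals, and let $F_0$ be that of $vP\cap r_1P\cap r_2P$.
Then $F_0\leq F_1,F_2$ and $\psi(F_0)=\mu(\Bx)$.
The contraction $T:=E_{[r_1P]}V_gE_{[r_2P]}$ satisfies $T=F_2TF_1$ and $TF_0=F_0T=F_0$.
Hence
\[
T-F_0=(F_2-F_0)T(F_1-F_0).
\]
Since $\mu(r_1P)=\mu(r_2P)=1$, we have $\psi(T)=\psi(V_g)=0$.
The Cauchy--Schwarz inequality now gives
\[
\mu(\Bx)=|\psi(T-F_0)|\leq\psi(F_2-F_0)^{1/2}\,\psi(F_1-F_0)^{1/2}\leq m-\mu(\Bx),
\]
as required.

\smallskip
\noindent
Case 2. There are no such $r_1,r_2$.
We derive a contradiction.
After exchanging $p$ and $q$ if necessary, $g^{-1}(rP)$ meets $\chi$ for every $r\in\chi$.
By induction so does $g^{-j}(rP)$, for all $j\geq0$.
In particular $\dom g^j$ meets $\chi$, and (\ref{eq:meets}) gives $\psi(V_g^j)=\phi(V_g^j)$.

By the mean ergodic theorem, the averages $\frac1N\sum_{j=1}^N\pi_\psi(V_g)^j$ converge strongly to the projection onto the fixed vectors of $\pi_\psi(V_g)$.
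This projection dominates $\pi_\psi(E_{[vP]})$, and $\mu(vP)>0$.
So $\phi(V_g^n)=\psi(V_g^n)\neq0$ for some $n\geq1$.
This means that $g^n$ fixes some $r_0\in\chi$, and hence it fixes $r_0P$ pointwise.
Put
\[
\By:=\bigcap_{j=0}^{n-1}g^{-j}(r_0P).
\]
As $\chi$ is directed, $\By$ meets $\chi$, and so $\By=sP$ for some $s$.
From $g^{-n}(r_0P)=r_0P$ we get $g^{-1}(\By)=\By$.
Thus $g(s)=sk$ for some $k\in P$, and $s=g^n(s)=sk^n$ gives $k^n=e$.

Since $\mu(\By)=1$, the ideal $\By\cap vP$ contains an element $sc$.
Then $sc=g(sc)=skc$, so $kc=c$, and (\ref{eq:tf}) gives $k=e$.
Therefore $g$ fixes $\By$ pointwise, and $pr=qr$ for $r\in\By\cap\chi$.
This contradicts the right-cancellability of $r$.
\end{proof}

Condition (\ref{eq:tf}) holds if the group of units is torsion-free.
It also holds if $P$ is cancellative, which is the case treated in \cite{BBD23}.
The first example below shows that the C*-envelope can lie strictly between the Fock algebra and the strong covariance algebra.
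The second shows that (\ref{eq:tf}) cannot be dropped.

\begin{example}
The monoid $P=\sca{a,b\mid ab=b}$ consists of the elements $b^ia^j$.
It is left-cancellative, its principal right ideals form a chain, and $e$ is its only unit.
The right-cancellable elements are the powers of $a$, and they form $\chi$.
We find $\Phi(I-V_aV_a^*)=0$, so $V_a$ is unitary in the C*-envelope.
The isometry $V_b$ is not, because $V_aV_b=V_b$ and $V_a\neq I$.
On the other hand $bP$ meets every principal right ideal, so $I-V_bV_b^*\in\I_{\scv}$.
Hence $(0)\neq\I_s\neq\I_{\scv}$.
\end{example}

\begin{example}
The right LCM monoid $P=\sca{k,b\mid k^2=e,\ kb=b}$ consists of the elements $b^i$ and $b^ik$.
Only $e$ and $k$ are right-cancellable, so $\Phi$ is the identity map.
The closed span of the vectors $\de_{b^i}-\de_{b^ik}$ is reducing.
On it $V_b$ is the unilateral shift $S$, and $V_k=2SS^*-I$.
The average of the vector states at the first two normalized basis vectors is wandering.
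By Proposition \ref{P:cover}, the kernel of this restriction lies in $\I_s$.
It contains $\frac12(I+V_k)-V_bV_b^*\neq0$, so the formula of Theorem \ref{T:lcm} fails.
\end{example}

When (\ref{eq:tf}) fails, Theorem \ref{T:main} still applies, but we do not have a combinatorial formula.

\subsection{Semidefinite feasibility}

Let $Y$ be a finite non-empty set and let $\si_1,\dots,\si_k$ be partial bijections of $Y$.
Let $Z=\{p_0,q_0,\dots,p_k,q_k\}$ be a set of new letters, and let $\si_0$ be the identity map of $Z$.
Define the monoid
\[
P_\si:=\big\langle\,Y\sqcup Z\ \big|\ q_iy=p_i\si_i(y)\text{ for } 0\leq i\leq k\text{ and } y\in\dom\si_i\,\big\rangle.
\]
We call $\si$ \emph{feasible} if there are vectors $(v_y)_{y\in Y}$ in a Hilbert space, not all zero, with
\begin{equation}\label{eq:feas}
\sum_{y\in\dom\si_i}\sca{v_y,v_{\si_i(y)}}=0\quad\text{for } i=1,\dots,k.
\end{equation}

\begin{proposition}\label{P:sdp}
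The monoid $P_\si$ is left-cancellative.
The compact operators $\K$ form the only non-trivial ideal of $\ca_\la(P_\si)$, and the quotient is a Cuntz--Krieger algebra.
We have $\I_s=\K$ if $\si$ is feasible, and $\I_s=(0)$ otherwise.
\end{proposition}

\begin{proof}
Each rewriting $q_iy\to p_i\si_i(y)$ lowers the number of letters $q_j$ in a word.
The only overlaps are the words $q_0q_jy$ with $y\in\dom\si_j$, and both rewritings of such a word lead to $p_0p_j\si_j(y)$.
So every element of $P_\si$ is represented by a unique \emph{normal} word, one with no factor $q_iy$ where $y\in\dom\si_i$.

If $a$ is a letter and $u$ is normal, then $au$ is normal unless $a=q_i$ and $u=yu'$ with $y\in\dom\si_i$.
In that case its normal form is $p_i\si_i(y)u'$.
This word is normal because either $\si_i(y)\in Y$ or $\si_i(y)=y$.
Hence left multiplication by each letter is injective.

Let $S_a\de_u$ be $\de_{au}$ if the word $au$ is normal, and $0$ otherwise.
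Then $V_a=S_a$ if $a$ is not one of the $q_i$, while
\begin{equation}\label{eq:S}
V_{q_i}=S_{q_i}+S_{p_i}\sum_{y\in\dom\si_i}S_{\si_i(y)}S_y^*,\qquad
V_{p_i}^*V_{q_i}=\sum_{y\in\dom\si_i}S_{\si_i(y)}S_y^*.
\end{equation}
Also $S_{q_i}=(I-V_{p_i}V_{p_i}^*)V_{q_i}$, so the $S_a$ generate $\ca_\la(P_\si)$.
The operator $Q:=I-\sum_aS_aS_a^*$ is the projection onto $\bC\de_e$.
Thus $\ca_\la(P_\si)$ contains $\K$, and so does each of its non-zero ideals.
Modulo $\K$, the $S_a$ are non-zero and satisfy the Cuntz--Krieger relations for the matrix that records the normal words of length two.
Any letter may follow $p_0$ or a letter of $Y$, and every letter may be followed by one of these.
So the matrix is irreducible and is not a permutation matrix, and the quotient is simple \cite[Theorem 2.14]{CK80}.

Suppose that $\I_s=\K$.
By Proposition \ref{P:cover} there is a wandering state $\phi$ with $\phi(Q)=0$.
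Put $v_a:=\pi_\phi(S_a)^*\Omega_\phi$, so that $\sum_a\|v_a\|^2=1$.
By (\ref{eq:S}), the condition $\phi(V_{p_0}^*V_{q_0})=0$ gives $v_a=0$ for all $a\in Z$.
The conditions $\phi(V_{p_i}^*V_{q_i})=0$ for $i\geq1$ give (\ref{eq:feas}).
So $\si$ is feasible.

Conversely, let $(v_y)$ satisfy (\ref{eq:feas}) with $\sum_y\|v_y\|^2=1$, and put $\zeta:=\sum_{y\in Y}\de_y\otimes v_y$.
Let $u$ be normal and $y\in Y$.
Deleting the last letter from the normal form of $uy$ gives either $u$, or $u$ with a final $q_i$ replaced by $p_i$, where $i\geq1$.
So for distinct normal words $u,u'$, the sets $uY$ and $u'Y$ are disjoint unless $\{u,u'\}=\{u_0p_i,u_0q_i\}$ for some $u_0$ and some $i\geq1$.
In the exceptional case $V_u^*V_{u'}$ is $V_{p_i}^*V_{q_i}$ or its adjoint.
By (\ref{eq:S}) and (\ref{eq:feas}), the vectors $(V_u\otimes I)\zeta$ are therefore orthonormal.
Thus $W'\de_u:=(V_u\otimes I)\zeta$ is a Fock embedding for $V\otimes I$, and $(Q\otimes I)W'=0$.
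By (\ref{eq:key2}) we get $Q\in\I_s$, and so $\I_s=\K$.
\end{proof}

\begin{theorem}\label{T:sdp}
Let $M_1,\dots,M_l$ be symmetric $n\times n$ integer matrices.
Then one can construct a left-cancellative monoid $P$ with a finite quadratic presentation, for which $\ca_\la(P)/\K$ is a simple Cuntz--Krieger algebra and the following holds.
If the real span of the $M_j$ contains a positive definite matrix, then $\cenv(\A(P))=\ca_\la(P)$.
Otherwise $\cenv(\A(P))=\ca_\la(P)/\K$.
\end{theorem}

\begin{proof}
By the separation theorem, the span contains no positive definite matrix if and only if it is orthogonal to a non-zero positive semidefinite matrix.
Equivalently, there are vectors $v_1,\dots,v_n$, not all zero, with
\begin{equation}\label{eq:M}
\sum_{a,b=1}^nM_j(a,b)\sca{v_a,v_b}=0\quad\text{for } j=1,\dots,l.
\end{equation}
By Proposition \ref{P:sdp} it suffices to put this system in the form (\ref{eq:feas}).

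Start with $Y=\{1,\dots,n\}$.
Given a point $y$, we may add three new points $y',z,z'$, together with the two permutations $(y\ y')$ and $(z\ z')$ of $\{y,y',z,z'\}$.
Their equations are
\[
2\operatorname{Re}\sca{v_y,v_{y'}}+\|v_z\|^2+\|v_{z'}\|^2=0,\qquad
2\operatorname{Re}\sca{v_z,v_{z'}}+\|v_y\|^2+\|v_{y'}\|^2=0.
\]
Their sum is $\|v_y+v_{y'}\|^2+\|v_z+v_{z'}\|^2=0$.
So together they are equivalent to
\[
v_{y'}=-v_y,\qquad v_{z'}=-v_z,\qquad\|v_z\|=\|v_y\|.
\]
These can be solved for any $v_y$, and the new vectors vanish if $v_y$ does.
By repeating this step we obtain as many points as we wish that are forced to carry $v_a$ or $-v_a$, for each $a\leq n$.

Now write the left hand side of the $j$-th equation in (\ref{eq:M}) as a sum of terms $\sca{v_a,\pm v_b}$.
For each term choose two unused points that carry $v_a$ and $\pm v_b$, and send the first to the second.
This defines a partial bijection whose equation (\ref{eq:feas}) is the $j$-th equation in (\ref{eq:M}).
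The resulting family is feasible exactly when (\ref{eq:M}) has a non-zero solution.
\end{proof}

\begin{remark}
Take $Y=\{1,2,3,4\}$ and $k=2$.
The pair $\si_1=(1\ 2)$, $\si_2=(3\ 4)$ is feasible, with $v=(1,-1,1,-1)$.
The pair in which both maps are the identity of $Y$ is not feasible.
The two monoids have the same normal words, so their Fock algebras are the same algebra of operators.
In both of them $e$ is the only right-cancellable element.
Nevertheless one C*-envelope is simple, and the other is the whole Fock algebra.
In particular, the LCM hypothesis cannot be removed from Theorem \ref{T:lcm}.
\end{remark}

\end{document}
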